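\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\na{\widetilde{\chi}^{0}_1}
\def\SI{\sigma_{\rm SI}}
\def\SD{\sigma_{\rm SD}}
\def\mpar{m_\parallel}
\def\Re{{\rm Re}\,}

\begin{document}
\baselineskip 16pt

\begin{center}{\LARGE\bf
Higgs Patterns from Dark Matter: Exact Cross Section Ranges
and an Upper Bound on the CP Odd Higgs Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Neutralino--nucleon scattering is analyzed in the MSSM with heavy squarks and
arbitrary complex $M_1$, $M_2$ and $\mu$, at tree level and to all orders in
the neutralino mixing. Scans of the sparticle landscape have indicated that the
Higgs Patterns (HPs), in which the CP odd Higgs $A$ lies below all sparticles
except possibly the LSP, typically give the largest spin independent cross
sections $\SI$. We replace this observation by an exact result. At fixed LSP
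mass, $\tan\beta$ and spin dependent cross section $\SD$, the set of values
taken by $\SI$ is found for each $m_A$. Under mild conditions it is an interval
that widens at both ends as $m_A$ decreases, so the HPs give the largest and
also the smallest cross sections. Inverting the result yields the optimal upper
bound on $m_A$ from direct detection data, and a necessary and sufficient
condition for such data to imply an HP. For $8<\tan\beta\leq60$ the LZ limit on
$\SI$ and the ATLAS ditau limit then require
$\SD^n\leq2\times10^{-43}\,{\rm cm}^2$ at 1 TeV, over an order of magnitude
below the direct limit. In the same range of $\tan\beta$ they exclude the
proposed elastic neutralino interpretation of the LZ high recoil event for LSP
masses above 600 GeV, for all gaugino masses and phases.
\end{abstract}

Feldman, Liu and Nath have classified supersymmetric models by the mass
ordering of their lightest particles \cite{FLN1,FLN2}. In Monte Carlo scans of
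mSUGRA, of nonuniversal SUGRA and of D-brane models, Ref.~\cite{FLN2} found
Higgs Patterns (HPs), in which $A$ lies below every sparticle other than the
LSP, and sometimes below the LSP as well. The HPs typically had the largest
$\SI$. They were followed by the Chargino Patterns, which cluster in a ``Wall''
near $10^{-44}\,{\rm cm}^2$ (see also \cite{FLN3}). Direct detection was
therefore proposed as a way of telling the patterns apart. A scan cannot show,
however, that a given signal is impossible outside the HPs.

Several parts of this problem have been studied. The link between $\SI$ and
collider searches for $A$ was explored in \cite{CHS}. The correlation between
$\SI$ and $\SD$ was analyzed in \cite{CPP}, and their ratio was proposed as a
probe of $\tan\beta$ in \cite{AFRX}. The light Higgs coupling of the LSP
vanishes at blind spots \cite{CHPR}, and light and heavy Higgs exchange can
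cancel at generalized blind spots \cite{HW}. The work closest to ours is
Ref.~\cite{HRSSW}, where this cancellation is used to obtain numerical upper
bounds on $m_A$, point by point in the real $(M_1,\mu)$ plane with $M_2=2M_1$.
Recently Ref.~\cite{RSW} interpreted the LZ event at 248 keV as spin dependent
scattering of a bino--higgsino with a decoupled wino. It found that the
required cancellation in $\SI$ is in tension with heavy Higgs searches at
larger $\tan\beta$.

In this work we eliminate $M_1$, $M_2$, $\mu$ and their phases exactly. We
determine which pairs $(\SI,\SD)$ can occur at a given LSP mass, $\tan\beta$
and $m_A$. The resulting bounds involve no other parameter of the neutralino
sector, and we construct points that saturate them. The main results are the
statements (I), (II) and (III) below. No scan is used, and every number quoted
is an evaluation of a displayed formula. We do not impose a relic density, so
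the bounds hold for any cosmological history.

We first fix the setting. Scattering proceeds by tree level $Z$ and CP even
Higgs exchange, the squarks are decoupled, and the Higgs sector conserves CP.
We take $\tan\beta>1$ and write
\[
S=\sin2\beta,\quad C=-\cos2\beta>0,\quad
q=(-s_W,c_W),\quad e=(c_\beta,-s_\beta),\quad \bar e=(s_\beta,-c_\beta).
\]
Then $e\cdot\bar e=S$ and $\bar e=-\sigma_xe$, where $\sigma_x$ is the first
Pauli matrix. In the basis $(\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0)$
the neutralino mass matrix is
\begin{equation}
{\cal M}=\begin{pmatrix}{\rm diag}(M_1,M_2)& m_Z\,q\,e^T\\
m_Z\,e\,q^T&-\mu\,\sigma_x\end{pmatrix}.
\label{mass}
\end{equation}
The LSP mass $m>0$ is the smallest singular value of ${\cal M}$. The LSP is a
unit vector $n=(g,\eta)$, with gaugino part $g$ and higgsino part $\eta$, which
satisfies ${\cal M}n=m\,n^*$. Its zino component is $z=q\cdot g$. Its $Z$
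coupling $X=\big||\eta_d|^2-|\eta_u|^2\big|$ fixes the spin dependent cross
section on neutrons \cite{CPP,RSW},
\begin{equation}
\SD^n\simeq3.1\times10^{-38}\,X^2\ {\rm cm}^2 .
\label{sd}
\end{equation}
We assume $X>0$ and define $\xi=X/C$.

For the CP even Higgs fields we use
$\phi_\parallel=c_\beta\phi_d+s_\beta\phi_u$ and
$\phi_\perp=s_\beta\phi_d-c_\beta\phi_u$. In this basis their mass matrix can
always be written as
\begin{equation}
{\cal M}_H^2=\begin{pmatrix}\mpar^2&-\lambda\mpar^2\\
-\lambda\mpar^2&M_*^2+\lambda^2\mpar^2\end{pmatrix}.
\label{higgs}
\end{equation}
The quantities $\mpar$, $\lambda$ and $M_*^2-m_A^2$ are fixed by $\tan\beta$
and the quartic couplings, and we hold them fixed when $m_A$ is varied. The
coupling to a nucleon is
$-(m_N/v)(F\phi_\parallel+F_\perp\phi_\perp)\bar NN$, where $v=246$ GeV,
$F=F_u+F_d$ and $F_\perp=F_d\tan\beta-F_u\cot\beta$. We use $F_u=0.15$ and
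$F_d=0.14$ \cite{HRSSW}. The only properties of the Higgs sector that we need
are
\begin{equation}
0\leq\lambda\leq1,\qquad \kappa\equiv F_\perp/F+\lambda>0,\qquad M_*\geq m_A .
\label{assume}
\end{equation}
For example, adding the leading stop correction to the $\phi_u\phi_u$ entry of
the tree level matrix \cite{hMSSM} gives
\begin{equation}
\lambda=\Big(1+C\frac{m_Z^2}{\mpar^2}\Big)\cot\beta,\qquad
M_*^2=m_A^2+m_Z^2\Big(1-C^2\frac{m_Z^2}{\mpar^2}\Big)\cot^2\beta .
\label{hmssm}
\end{equation}
These satisfy Eq.~(\ref{assume}) for $\mpar\geq m_Z$, since
$\cot\beta\leq\lambda\leq(1+C)\cot\beta=S$. For numerical values we use
Eq.~(\ref{hmssm}) with $\mpar=125$ GeV. Then $M_*$ differs from $m_A$ by less
than 1 GeV for $\tan\beta\geq5$ and $m_A\geq300$ GeV.

\medskip
{\it Couplings of the LSP}: At given $m$ and $\tan\beta$, both cross sections
depend on the neutralino sector through only two real numbers. To see this we
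express the eigenvector through its eigenvalue, a standard step (see, e.g.,
\cite{Choi}). The higgsino rows of the eigenvalue equation are
$m_Zz\,e-\mu\sigma_x\eta=m\eta^*$. Substituting them into their complex
conjugate gives
\begin{equation}
D\,\eta=-m_Z\,(m\,z^*e+\mu^*z\,\bar e),\qquad D\equiv|\mu|^2-m^2 .
\label{eta}
\end{equation}
A unit higgsino vector orthogonal to $e$ is mapped by ${\cal M}$ to a vector of
length $|\mu|$, so $D\geq0$. If $D=0$, then $z=0$ because $e$ and $\bar e$ are
independent. If $z=0$, the higgsino rows give $m|\eta_{d,u}|=|\mu||\eta_{u,d}|$,
and hence $X=0$. Thus $X>0$ implies $D>0$ and $z\neq0$, and we may write
\begin{equation}
\eta=-\frac{m_Zz^*}{D}\,(m\,e+\zeta\,\bar e),\qquad
\zeta\equiv\mu^*\frac{z}{z^*},\qquad r\equiv\Re\zeta .
\label{eta2}
\end{equation}
Note that $|\zeta|=|\mu|$. The difference and the sum of $|\eta_d|^2$ and
$|\eta_u|^2$ now give
\begin{equation}
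\xi=\frac{m_Z^2|z|^2}{D},\qquad
|\eta|^2=\xi\,\frac{D+2m(m+Sr)}{D}.
\label{xi}
\end{equation}
With $\alpha\equiv m_Z^2/D$, the gaugino rows become
\begin{equation}
M_ag_a=m\,g_a^*+q_a\,\alpha\,z^*(m+S\zeta),\qquad a=1,2 .
\label{grow}
\end{equation}

The CP even fields shift $m_Ze$ by $(m_Z/v)(\phi_d,-\phi_u)$. Their scalar
coupling to the LSP is $-\frac12\Re(n^T\delta{\cal M}\,n)\,\bar\chi\chi$, and
Eq.~(\ref{eta2}) gives
\[
\Re(n^T\delta{\cal M}\,n)=\frac{2m_Z}{v}\Re\big[z(\phi_d\eta_d-\phi_u\eta_u)\big]
=-\frac{2\xi}{v}\big[(m+Sr)\phi_\parallel+Cr\,\phi_\perp\big].
\]
Pseudoscalar couplings give momentum suppressed amplitudes and are dropped. The
inverse of the matrix (\ref{higgs}) is
$\mpar^{-2}\,{\rm diag}(1,0)+M_*^{-2}(\lambda,1)^T(\lambda,1)$. Integrating out
the Higgs fields, we obtain
\begin{equation}
\SI=\frac4\pi\Big(\frac{\mu_Nm_NF}{v^2\mpar^2}\Big)^2(\xi y)^2
\simeq3.6\times10^{-47}\Big(\frac{\xi y}{\rm GeV}\Big)^2{\rm cm}^2 ,
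\label{si}
\end{equation}
where $\mu_N$ is the reduced mass and
\begin{equation}
y=a\,m+\epsilon\,r,\qquad a=1+\lambda w,\qquad \epsilon=aS+Cw,\qquad
w=\kappa\,\frac{\mpar^2}{M_*^2}.
\label{y}
\end{equation}
For real parameters and $\lambda=0$ this is the amplitude of \cite{HW,HRSSW}.
At given $m$ and $\tan\beta$, a measurement of $\SD$ determines $\xi$, and the
ratio $\SI/\SD$ determines $|y|$. The mass $m_A$ enters only through $w$, which
grows as $m_A$ decreases.

\medskip
{\it The range of the heavy Higgs coupling}: The remaining task is to find
which values of $r$ go with a given $\xi$. Let $K$ be the set of points $(r,D)$
in the plane with
\begin{equation}
D\geq r^2-m^2,\qquad
\frac{D^2}{m_Z^2}+D+2m(m+Sr)\leq\frac{D}{\xi}.
\label{K}
\end{equation}
Each inequality defines a closed convex set. On $K$ one has
$D+2m(m+Sr)\geq r^2+m^2+2mSr>0$. It follows that $0<D<m_Z^2/\xi$, and so
\begin{equation}
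|r|<\bar\mu\equiv\sqrt{m^2+m_Z^2/\xi}\,.
\label{mubar}
\end{equation}
Thus $K$ is compact and convex. When it is not empty, its projection on the $r$
axis is an interval, which we call $[-\mu_-,r_+]$.

The end points are given by the quartic
\begin{equation}
Q(r)=P(r^2-m^2)+2mSr,\qquad P(D)=\frac{D^2}{m_Z^2}-\nu D+2m^2,\qquad
\nu=\frac1\xi-1 .
\label{Q}
\end{equation}
The second inequality in Eq.~(\ref{K}) reads $P(D)+2mSr\leq0$, and it is
preserved when $r$ is lowered. The lower end of the interval therefore lies on
the parabola $D=r^2-m^2$, and $-\mu_-$ is the smallest real root of $Q$. Since
$D>0$ there and $Q(-r)\leq Q(r)$ for $r>0$, we have $\mu_->m$. The second
inequality alone allows its largest $r$ at the vertex $D=\nu m_Z^2/2$,
$r=(\nu^2m_Z^2-8m^2)/(8mS)$. If the vertex belongs to $K$, it gives $r_+$.
Otherwise, by convexity, the maximum lies on $D=r^2-m^2$, and $r_+$ is the
largest real root of $Q$. The vertex formula also shows that $r_+>0$ whenever
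\begin{equation}
1/\xi>1+2\sqrt2\,m/m_Z .
\label{weak}
\end{equation}
At $m=1$ TeV this condition is $\xi<0.031$.

\medskip\noindent
{\bf (I)} {\sl For all complex $M_1,M_2,\mu$ the LSP satisfies
$-\mu_-\leq r\leq r_+$. Conversely, each $r$ in this interval with $m+Sr>0$
occurs, at the given $m$, $\xi$ and $\tan\beta$, for a neutralino that is
strictly lighter than the other neutralinos and the charginos. If $r$ is also a
root of $Q$, the parameters can be chosen real.}

\medskip
The first inequality in Eq.~(\ref{K}) is $r^2\leq|\mu|^2$. By Eq.~(\ref{xi}),
the second is $|z|^2+|\eta|^2\leq1$, which holds because $|z|\leq|g|$. This
proves the first claim.

For the converse take $(r,D)\in K$ with $R\equiv m+Sr>0$. Increase $D$ until the
second inequality becomes an equality. The first inequality remains true, so
there is a $\zeta$ with $\Re\zeta=r$ and $|\zeta|^2=m^2+D$. Now set
\begin{equation}
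\mu=\zeta^*,\qquad M_1=M_2=M\equiv m+\alpha(m+S\zeta),\qquad
z=\sqrt{\xi/\alpha},\qquad g=z\,q ,
\label{point}
\end{equation}
and take $\eta$ from Eq.~(\ref{eta2}). Equation (\ref{grow}) holds by
construction. The higgsino rows hold because
\[
m_Zz\,e-\mu\sigma_x\eta=\frac{m_Zz}{D}\big[(D-|\mu|^2)e-m\mu\,\bar e\big]
=m\eta^* .
\]
The equality in Eq.~(\ref{K}) says that $|n|=1$. We therefore have a neutralino
with the required $m$, $\xi$ and $r$. If $Q(r)=0$ we can take $D=r^2-m^2$, and
then $\zeta$ and $M$ are real.

It remains to show that this state is the lightest. For $M_1=M_2$ the photino
decouples, and its mass is $|M|\geq m+\alpha R>m$. In the remaining $3\times3$
block, every vector in the two dimensional higgsino subspace is stretched by a
factor of at least $|\mu|$. By the min-max principle, two of the three singular
values are at least $|\mu|>m$. Our state is thus the lightest neutralino.

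The chargino matrix ${\cal C}$ has diagonal entries $M$, $\mu$ and off-diagonal
entries $\sqrt2m_Ws_\beta$, $\sqrt2m_Wc_\beta$. Hence
\[
\det({\cal C}^\dagger{\cal C}-m^2)
=(|M|^2-m^2)D-2m_W^2\big[m^2+S\,\Re(M\mu)\big]+m_W^4S^2 .
\]
With $T=|m+S\zeta|^2$, Eq.~(\ref{point}) gives
\begin{gather*}
|M|^2-m^2=2\alpha mR+\alpha^2T,\qquad
m^2+S\,\Re(M\mu)=mR+\alpha(T-mR),\\
\alpha T=S^2m_Z^2+\alpha(2mR-C^2m^2).
\end{gather*}
Substituting these, we find
\begin{align}
\det({\cal C}^\dagger{\cal C}-m^2)={}&2mR(1+\alpha)(m_Z^2-m_W^2)
+S^2(m_Z^2-m_W^2)^2\nonumber\\
&+\alpha C^2m^2(2m_W^2-m_Z^2).
\end{align}
All three terms are positive. The heavier chargino has mass at least
$|\mu|>m$, so the lighter one also lies above $m$. This completes the proof of
(I).

\medskip
{\it The spin independent cross section and the Higgs Patterns}: Since
$\epsilon>0$, the two ends of the interval in $r$ correspond to
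\begin{equation}
\begin{array}{ll}
y_+=m+Sr_++wB_+ ,\quad & B_+=(C+\lambda S)\,r_++\lambda m ,\\[3pt]
y_-=m-S\mu_--wB_- ,\quad & B_-=(C+\lambda S)\,\mu_--\lambda m .
\end{array}
\label{ypm}
\end{equation}
Statement (I) does not construct points with $m+Sr\leq0$. These turn out to give
no new values of the cross section, provided that
\begin{equation}
m\geq m_Z,\qquad S\leq\frac{m}{m+2m_Z},\qquad M_*^2\geq2\mpar^2 .
\label{cond}
\end{equation}
The second condition holds for $\tan\beta\geq6$ at any $m\geq m_Z$, and for
$\tan\beta\geq2$ at $m\geq730$ GeV. The third holds for $m_A\geq180$ GeV.

\medskip\noindent
{\bf (II)} {\sl At given $m$, $\tan\beta$, $m_A$ and $\SD$, one always has
$y_-\leq y\leq y_+$. Under the conditions (\ref{cond}), the values taken by
$\SI$ are exactly those given by Eq.~(\ref{si}) with $y_-\leq y\leq y_+$. If
Eq.~(\ref{weak}) also holds, then as $m_A$ decreases the upper end of this range
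strictly increases, and the lower end strictly decreases until it reaches
zero.}

\medskip
The first claim follows from (I), and so does the second when $S\mu_-<m$.
Suppose then that $S\mu_-\geq m$. By Eq.~(\ref{cond}), $\mu_-\geq m+2m_Z$. Put
\[
r'=\mu_--Sm_Z,\qquad D'=r'^2-m^2,\qquad D_-=\mu_-^2-m^2 .
\]
Then $r'\geq m+m_Z$ and $D'\geq2mm_Z$. The equation $Q(-\mu_-)=0$ can be
written as $D_-/m_Z^2-\nu=2m(S\mu_--m)/D_-$, and the right side is not
negative. Therefore
\begin{align*}
P(D_-)-P(D')&=(D_--D')\Big(\frac{D_-+D'}{m_Z^2}-\nu\Big)\\
&\geq Sm_Z(\mu_-+r')\frac{D'}{m_Z^2}\geq2mS(\mu_-+r').
\end{align*}
As $P(D_-)=2mS\mu_-$, this says that $Q(r')\leq0$. Hence
$r_+\geq\mu_--Sm_Z$.

Next, $F_d\leq F_u$ gives $\kappa S\leq s_\beta^2+\lambda S\leq2$. With
Eq.~(\ref{cond}) this implies $wS\leq1$, and so
$\epsilon S\leq a(S^2+wS)\leq2a$. It follows that
\[
y_++y_-=2am-\epsilon(\mu_--r_+)\geq2a(m-m_Z)\geq0 .
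\]
Thus $|y|\leq y_+$ on the whole interval. At $r=-m/S$ one has $y=-Cwm/S<0$. The
points with $-m/S<r\leq r_+$, all of which occur by (I), therefore give every
value $0\leq y\leq y_+$. This proves the second claim.

Finally, Eq.~(\ref{weak}) gives $r_+>0$, so that $B_+>0$ and $y_+>0$. From
$\mu_->m$, $\lambda\leq1$ and $C+S\geq1$ we get
$B_->m[C-\lambda(1-S)]\geq0$. The range of $|y|$ is
\begin{equation}
\max(0,y_-)\leq|y|\leq\max(y_+,-y_-),
\label{band}
\end{equation}
and Eq.~(\ref{ypm}) shows that its ends move with $w$ as stated. This completes
the proof of (II).

Statement (II) gives the observation of \cite{FLN2} an exact form. Any spectrum
that is not an HP has $m_A>m$. At the same $m$, $\tan\beta$ and $\SD$, the HPs
with $m_A\leq m$ reach every cross section that such a spectrum reaches, and
also larger ones. They reach smaller ones as well, unless the lower end is
already zero. Table~\ref{t1} gives an example.

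\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$M_*\simeq m_A$ & $y_-$ (GeV) & $y_+$ (GeV) & smallest $\SI$ (cm$^2$) & largest $\SI$ (cm$^2$)\\
\hline
$\infty$ & 774 & 1226 & $8.8\times10^{-47}$ & $2.2\times10^{-46}$\\
1000 GeV & 442 & 1582 & $2.8\times10^{-47}$ & $3.7\times10^{-46}$\\
500 GeV & $-556$ & 2649 & 0 & $1.0\times10^{-45}$\\
\hline\hline
\end{tabular}
\caption{The range of $\SI$ over all complex $M_1,M_2,\mu$ for $m=1$ TeV,
$\tan\beta=20$ and $X=0.002$. Here $r_+\simeq\mu_-\simeq2264$ GeV. A cross
section outside the range in the second row requires $A$ to be lighter than the
LSP.}
\label{t1}
\end{center}
\end{table}

\medskip
{\it An upper bound on the CP odd Higgs mass}: Because the ranges are nested,
they can be inverted. Given $m$, $\tan\beta$ and the measured values of $\xi$
and $|y|$, define
\begin{equation}
w_1=\frac{m-S\mu_--|y|}{B_-},\qquad
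w_2=\frac{|y|-m-Sr_+}{B_+},\qquad
w_3=\frac{m-S\mu_-+|y|}{B_-},
\label{ws}
\end{equation}
and let $w_{\rm min}=\max\{0,\,w_1,\,\min(w_2,w_3)\}$.

\medskip\noindent
{\bf (III)} {\sl Assume Eqs.~(\ref{weak}) and (\ref{cond}). The measured pair
$(\SI,\SD)$ can be reproduced at a given $m_A$ if and only if
$w\geq w_{\rm min}$. For $w_{\rm min}>0$ this is the optimal upper bound
\begin{equation}
m_A\leq M_*\leq\mpar\sqrt{\kappa/w_{\rm min}}\,.
\label{bound}
\end{equation}
For $m\geq\sqrt2\,\mpar$, the data imply a Higgs Pattern if and only if
$w_{\rm min}\geq w_\chi$, where $w_\chi$ is the value of $w$ at $m_A=m$.}

\medskip
The left inequality in Eq.~(\ref{band}) is equivalent to $w\geq w_1$. The right
one holds if and only if $w\geq w_2$ or $w\geq w_3$. Together with (II), this
proves the first claim and Eq.~(\ref{bound}). If $w_{\rm min}\geq w_\chi$, no
spectrum with $m_A>m$ fits the data, so the spectrum is an HP. If
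$w_{\rm min}<w_\chi$, the data are fitted by a point with $m_A>m$. A stau can
then be placed between the LSP and $A$ without changing either tree level cross
section, and the resulting spectrum is not an HP. This proves (III).

We add three remarks. First, the inequality $w\geq w_1$ uses only
$y_-\leq y\leq|y|$. It needs neither Eq.~(\ref{weak}) nor Eq.~(\ref{cond}), and
it remains true if $|y|$ and $\mu_-$ are replaced by upper bounds. Thus a spin
dependent signal together with a null result for $\SI$ can already bound $m_A$.
When $w_1>0$ the bound is saturated by Eq.~(\ref{point}) with real parameters,
so CP phases cannot weaken it.

Second, suppose the neutralino makes up only part of the local halo. The ratio
$\SI/\SD$ is then unchanged, while the true $\xi$ exceeds the apparent one. The
set $K$ shrinks as $\xi$ grows, so the bound on $m_A$ remains valid.

Third, the bound is stronger when the wino is heavy, as it is in models with
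unified gaugino masses. For $|M_2|>m$, Eq.~(\ref{grow}) gives
$(|M_2|-m)|g_2|\leq c_W\xi(m+S|\mu|)/|z|$. Since $|z|\leq s_W+c_W|g_2|$, we have
\[
|z|^2\leq s_W|z|+p\leq\tfrac12(s_W^2+|z|^2)+p,\qquad
p=\frac{c_W^2\,\xi\,(m+S|\mu|)}{|M_2|-m}.
\]
So $|z|^2\leq s_W^2+2p$. By Eq.~(\ref{xi}) and $|\mu|<\bar\mu$,
\begin{equation}
|\mu|^2\leq m^2+\frac{s_W^2m_Z^2}{\xi}+\frac{2m_W^2(m+S\bar\mu)}{|M_2|-m}.
\label{uni}
\end{equation}
As $r\geq-|\mu|$, this bound on $|\mu|$ may be used in place of $\mu_-$ in $w_1$.

\medskip
{\it Constraints from LZ and from the LHC}: For a heavy LSP the LZ limit
\cite{LZ} is $\SI<3\times10^{-47}(m/{\rm TeV})\,{\rm cm}^2$ (we use the form
given in \cite{Martin}). By Eq.~(\ref{si}) it is
\[
\xi|y|\leq Y\equiv0.91\,\sqrt{m/{\rm TeV}}\ {\rm GeV}.
\]
Let $\hat\epsilon<1$ be any upper bound on $\epsilon/a$, and note that
$\epsilon/a\leq S+w$. Since $a\geq1$, Eqs.~(\ref{y}) and (\ref{mubar}) give
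\begin{equation}
\xi\,(m-\hat\epsilon\,\bar\mu)\leq Y .
\label{master}
\end{equation}
Solving for $\xi$, we find
\begin{equation}
X\leq\xi\leq\frac{2mY+\hat\epsilon^2m_Z^2
+\hat\epsilon\sqrt{4m^2Y^2+4mYm_Z^2+\hat\epsilon^2m_Z^4}}
{2m^2(1-\hat\epsilon^2)} .
\label{xmax}
\end{equation}

The ATLAS ditau search \cite{ATLAS} excludes $\tan\beta>8$ at $m_A=1$ TeV and
$\tan\beta>21$ at $m_A=1.5$ TeV in the $M_h^{125}$ scenario. We adopt these
results as the lower limits $m_A>1$ TeV for $\tan\beta>8$ and $m_A>1.5$ TeV for
$\tan\beta>21$. This assumes that they carry over to the spectra considered
here, where decays of $A$ to sparticles are closed for $m_A<2m$.
Equation~(\ref{hmssm}) gives $\kappa\leq0.483\tan\beta+1.02\cot\beta$. The
resulting bound on $S+w$ is convex in $\tan\beta$, so only the end points need
to be checked. At $M_*=1$ TeV it is $0.309$ for $\tan\beta=8$ and $0.254$ for
$\tan\beta=21$. At $M_*=1.5$ TeV it is $0.166$ for $\tan\beta=21$ and $0.235$
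for $\tan\beta=60$. We may therefore take $\hat\epsilon=0.31$ for all
$8<\tan\beta\leq60$, and Eqs.~(\ref{xmax}) and (\ref{sd}) give
\begin{equation}
\begin{array}{lll}
m=0.5\ {\rm TeV}:\quad & X\leq6.1\times10^{-3},\quad & \SD^n\leq1.2\times10^{-42}\ {\rm cm}^2,\\
m=1\ {\rm TeV}: & X\leq2.5\times10^{-3}, & \SD^n\leq2.0\times10^{-43}\ {\rm cm}^2,\\
m=2\ {\rm TeV}: & X\leq1.3\times10^{-3}, & \SD^n\leq5.2\times10^{-44}\ {\rm cm}^2 .
\end{array}
\label{limits}
\end{equation}
These limits hold for all gaugino masses and phases, and they include the blind
spots. The direct LZ limit on $\SD^n$ near 1 TeV is several times
$10^{-42}\,{\rm cm}^2$ \cite{LZ}. It weakens with increasing $m$, whereas the
limits (\ref{limits}) become stronger.

We now apply the bound to the LZ high recoil event, whose global significance is
$2.6\sigma$. The elastic interpretation of \cite{RSW} (see also \cite{ES}) calls
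for $X\simeq0.005$--$0.009$ and $m\gtrsim500$ GeV. Where $w_1$ is positive it
increases with $\xi$, so it is enough to take $X=0.005$. Table~\ref{t2} gives
the resulting upper bounds on $m_A$. In the rows with unrestricted gaugino
masses we have used $\bar\mu$, which exceeds $\mu_-$ by less than $0.5\%$ here.
For example, at $m=1$ TeV and $\tan\beta=10$ the point (\ref{point}) is
$\mu=-1617$ GeV and $M_1=M_2=1003.5$ GeV. It meets the LZ limit at $M_*=477$
GeV, to be compared with the bound of 478 GeV obtained from $\bar\mu$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
$m$ (GeV) & gaugino masses & $\tan\beta=5$ & $\tan\beta=10$ & $\tan\beta=20$ & $\tan\beta=50$\\
\hline
500 & unrestricted & none & 990 & 930 & 1280\\
500 & $|M_2|\geq1.75\,m$ & 610 & 520 & 630 & 940\\
1000 & unrestricted & 500 & 480 & 600 & 900\\
1000 & $|M_2|\geq1.75\,m$ & 310 & 370 & 490 & 750\\
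\hline\hline
\end{tabular}
\caption{Upper bounds on $m_A$ in GeV, rounded to 10 GeV, for $X\geq0.005$ and
$\SI$ below the LZ limit. They follow from $w\geq w_1$, with $\mu_-$ replaced
by the bound in Eq.~(\ref{mubar}) or in Eq.~(\ref{uni}). The phases are
arbitrary in all rows.}
\label{t2}
\end{center}
\end{table}

Two conclusions hold on whole intervals of $\tan\beta$. First, take $m=1$ TeV
and $5\leq\tan\beta\leq50$. If $m_A\geq m$, the same end point check gives
$\hat\epsilon=0.43$. For $\xi\geq0.005$ the left side of Eq.~(\ref{master}) is
then at least $1.49$ GeV, which exceeds $Y$. Such a signal therefore requires an
HP in which $A$ is lighter than the LSP.

Second, take $8<\tan\beta\leq60$ and impose the ditau limit. With
$\hat\epsilon=0.31$ and $\xi\geq0.005$, the left side of Eq.~(\ref{master}) is
at least $0.79$ GeV at $m=600$ GeV, where $Y=0.71$ GeV. It also grows with $m$
faster than $Y$ does. The interpretation is thus excluded for $m\geq600$ GeV.
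This turns the tension found in \cite{RSW} for a decoupled wino into a bound on
the whole complex neutralino sector. It does not close the region of small
$\tan\beta$: at $m=1$ TeV and $\tan\beta=3$, one finds $w_1<0$ and there is no
bound.

Finally we comment on what has been left out. Corrections to the CP even Higgs
mass matrix are covered as long as Eq.~(\ref{assume}) holds. Squark exchange,
loop induced CP violation in the Higgs sector, and loop corrections to the
neutralino masses and vertices are not covered. An additional spin independent
amplitude of known maximal size can be allowed for by adding it to $Y$. As an
estimate, we use the loop induced cross section of a pure wino,
$2.3\times10^{-47}\,{\rm cm}^2$ \cite{HIN}, which corresponds to 0.8 GeV. With
this allowance the limit on $\SD^n$ at 1 TeV becomes
$4.5\times10^{-43}\,{\rm cm}^2$, and the mass above which the elastic
interpretation is excluded moves from 600 to 800 GeV.

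\medskip
{\it Conclusions}: We have found the exact tree level range of $\SI$ at fixed
$\SD$, LSP mass, $\tan\beta$ and $m_A$, for arbitrary complex gaugino and
higgsino masses and heavy squarks. Its ends follow from a single quartic and one
explicit vertex, and the whole range is realized with $M_1=M_2$. Under the
conditions (\ref{weak}) and (\ref{cond}) the ranges are nested in $m_A$. The
tendency of the Higgs Patterns to give the largest cross sections, seen in the
scans of \cite{FLN2}, is thereby made exact, and the same patterns also give the
smallest ones. The converse holds in a precise form: at given $\tan\beta$, direct
detection data imply a Higgs Pattern if and only if $w_{\rm min}\geq w_\chi$, and
Eq.~(\ref{bound}) is the best upper bound on $m_A$ that they can give. For
$8<\tan\beta\leq60$, present limits already place the spin dependent cross
section of a TeV neutralino well below the direct bound. A spin dependent signal
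near the present sensitivity at that mass would point to small $\tan\beta$ or to
physics beyond the setting considered here.

\begin{thebibliography}{99}
\bibitem{FLN1} D.~Feldman, Z.~Liu and P.~Nath, Phys.\ Rev.\ Lett.\ {\bf 99}, 251802 (2007).
\bibitem{FLN2} D.~Feldman, Z.~Liu and P.~Nath, Phys.\ Lett.\ B {\bf 662}, 190 (2008), arXiv:0711.4591.
\bibitem{FLN3} D.~Feldman, Z.~Liu and P.~Nath, arXiv:0808.1595.
\bibitem{CHS} M.~Carena, D.~Hooper and P.~Skands, Phys.\ Rev.\ Lett.\ {\bf 97}, 051801 (2006);
M.~Carena, D.~Hooper and A.~Vallinotto, hep-ph/0611065.
\bibitem{CPP} T.~Cohen, D.~J.~Phalen and A.~Pierce, arXiv:1001.3408.
\bibitem{AFRX} P.~Agrawal, J.~Fan, M.~Reece and W.~Xue, arXiv:1702.05484.
\bibitem{CHPR} C.~Cheung, L.~J.~Hall, D.~Pinner and J.~T.~Ruderman, arXiv:1211.4873.
\bibitem{HW} P.~Huang and C.~E.~M.~Wagner, arXiv:1404.0392.
\bibitem{HRSSW} P.~Huang, R.~A.~Roglans, D.~D.~Spiegel, Y.~Sun and C.~E.~M.~Wagner, arXiv:1701.02737.
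\bibitem{RSW} S.~Roy, P.~Schwaller and C.~E.~M.~Wagner, arXiv:2609.40234, and the LZ extended energy search cited there.
\bibitem{hMSSM} A.~Djouadi, L.~Maiani, G.~Moreau, A.~Polosa, J.~Quevillon and V.~Riquer, arXiv:1307.5205.
\bibitem{Choi} S.~Y.~Choi, J.~Kalinowski, G.~Moortgat-Pick and P.~M.~Zerwas, hep-ph/0108117.
\bibitem{LZ} J.~Aalbers {\it et al.} [LZ Collaboration], Phys.\ Rev.\ Lett.\ {\bf 135}, 011802 (2025), arXiv:2410.17036.
\bibitem{Martin} S.~P.~Martin, arXiv:2412.08958, Eq.~(5.1).
\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Rev.\ Lett.\ {\bf 125}, 051801 (2020), arXiv:2002.12223.
\bibitem{ES} F.~Elahi and P.~Schwaller, arXiv:2609.08993.
\bibitem{HIN} J.~Hisano, K.~Ishiwata and N.~Nagata, arXiv:1504.00915.
\end{thebibliography}

\end{document}
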